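\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\J}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\g}{\mathfrak g}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Perfect Forms and Non-Abelian Chern--Simons Invariants\\ at Four Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all linear relations among the four-loop colour factors of non-Abelian Chern--Simons theory in an Abelian background, in the sector even under charge conjugation. The answer is expressed through the perfect quadratic forms in four variables. For knots it gives the exact number of primitive four-loop Vassiliev invariants in every degree. When the first homology group is torsion-free, five Lie algebras detect every even four-loop diagram. When it has torsion, there can be nonzero diagrams that no finite-dimensional gauge algebra detects. We compute this subspace and show that modular curves contribute to it.
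\end{abstract}

\section{Introduction}

Abelian Chern--Simons theory can be solved exactly. Guadagnini and Thuillier \cite{GT} organized its functional integral by Deligne--Beilinson (DB) classes, so that the homology of the $3$-manifold controls the computation. They treated a family of torsion-free manifolds and left open the extensions to general manifolds and to non-Abelian gauge groups.

DB classes enter the non-Abelian theory as backgrounds: one expands around a flat connection with holonomy in a maximal torus. For knots this is Rozansky's loop expansion \cite{Ro,GR,GK}. Each term is a sum over trivalent graphs of an integral times a colour factor, and the colour factors are subject to the Jacobi identity. One wants to know how many independent quantities occur in each loop order, and which gauge groups are needed to see them.

For knots the answer was known through three loops, by work of Dasbach \cite{Da}, Nakatsuru \cite{Na}, and Moskovich and Ohtsuki \cite{MO}. At four loops, Kuperberg \cite{Ku} recently proved that the diagrams with an odd number of legs vanish. For an even number of legs we know only of the computer calculations in degree at most twelve \cite{BN,Kn}. Vogel \cite{Vo} showed that in much higher loop order there are diagrams which no semisimple Lie superalgebra detects.

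Here we solve the even four-loop problem for all Abelian backgrounds at once. The main statement is an exact sequence of $GL_4(\Z)$-modules
\[
0\longrightarrow \J^+\longrightarrow \Q[\cP]\longrightarrow \Q\longrightarrow 0 .
\]
In it, $\J^+$ is the even part of the space of four-loop graphs with marked homology, and $\cP$ is the set of perfect quadratic forms on $\Z^4$. A generating function for knot invariants follows. So does a difference between homology with and without torsion: with torsion, diagrams invisible to all gauge algebras can appear already at four loops.

The cone that we attach to a graph is the one used in the tropical Torelli map \cite{BMV}. Its compatibility with Voronoi's decomposition was proved in \cite{AB}, and it has been used to compare graph complexes with the homology of $GL_n(\Z)$ \cite{Br,PW}. Splitting a weight system according to roots is also a familiar device \cite{BG}. Our contribution is to show that, in rank four, these two constructions are inverse to each other on the even part.

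We do not solve the problem in all loop orders, and we do not determine the odd sector for general backgrounds. The results concern colour factors; no functional integral is constructed or used in the proofs.

Section~2 defines the spaces of diagrams, and Section~3 relates graphs to perfect forms. The exact sequence is proved in Section~4. It is applied to knots in Section~5, to torsion-free homology in Section~6 and to homology with torsion in Section~7. Section~8 compares the outcome with known values, and Section~9 concludes.

\section{Colour factors in an Abelian background}

\subsection{Backgrounds and decorated graphs}

Let $M$ be a closed $3$-manifold or a link exterior, and put $H=H_1(M;\Z)$. The DB classes of zero curvature form the group $\Hom(H,\R/\Z)$. A map of a graph $\Gamma$ into $M$ determines a class in $\Hom(H_1(\Gamma),H)=H^1(\Gamma;H)$. In an Abelian background, the colour factor depends on the map only through this class. From now on $H$ is any finitely generated Abelian group.

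A \emph{graph} will be a connected trivalent graph with first Betti number four. It has six vertices and nine edges; loops and multiple edges are allowed. An orientation is a cyclic order at each vertex. The relation AS says that reversing one cyclic order changes the sign, and IHX is the Jacobi relation at an edge which is not a loop.

We use the standard second description of these relations \cite{CV}. An orientation of $\Gamma$ is equivalent to an orientation of $\R^{E(\Gamma)}\oplus H^1(\Gamma;\R)$. In these terms IHX reads as follows. If $\Theta$ has one four-valent vertex and is otherwise trivalent, then the three graphs obtained by splitting that vertex have sum zero, the new edge being placed first in the ordering of the edges.

\subsection{Marked graphs}

Put $\Lambda=\Z^4$ and $G=GL_4(\Z)$.

\begin{definition}
A \emph{marking} of $\Gamma$ is an isomorphism $H^1(\Gamma;\Z)\to\Lambda$. The \emph{momentum} $p_e\in\Lambda$ of a directed edge is the image of the cochain dual to $e$. The space $\J$ is the rational span of the isomorphism classes of oriented marked graphs, modulo AS and IHX. The three graphs in an IHX relation inherit their markings from $\Theta$.
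\end{definition}

The momenta generate $\Lambda$, subject only to conservation at the vertices. An edge has momentum zero exactly when it is a bridge; otherwise it lies on a simple cycle and its momentum is primitive. Two distinct edges which are not bridges have $p_e=\pm p_f$ exactly when they form a cut. So a graph is $3$-edge-connected exactly when its nine momenta are nonzero and distinct up to sign. We call such a graph \emph{$3$-connected}. There are two of them, the prism and $K_{3,3}$.

The group $G$ acts by changing the marking. The central element $-1$ is charge conjugation, written $\Gamma\mapsto\Gamma^-$. It splits $\J$ into eigenspaces $\J^+\oplus\J^-$. We identify $\J^+$ with the quotient of $\J$ by the relation $\Gamma=\Gamma^-$.

\begin{definition}
For a $\Q[G]$-module $U$, put $\J(U)=(\J\otimes U)_G$ and $\J^+(U)=(\J^+\otimes U)_G$, where the subscript denotes coinvariants.
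\end{definition}

Two choices of $U$ matter.

\begin{itemize}
\item For $U=\Q[\Lambda\otimes H]$ we obtain graphs decorated by a class in $H^1(\Gamma;H)$, modulo AS and IHX. These are the graphs with beads of \cite{GL,GR}. We write $\J(H)$ and $\J^+(H)$ for the two spaces.
\item For $U=\Sym^k\Lambda_\Q$ we obtain the space $\mathcal B_k$ of connected four-loop Jacobi diagrams with $k$ unlabelled legs. A leg on the edge $e$ corresponds to a factor $p_e$ \cite{MO}. For even $k$ one has $\mathcal B_k=\J^+(U)$.
\end{itemize}

\subsection{Lie algebra weights}

Let $\g$ be a finite-dimensional Lie algebra or superalgebra with an even nondegenerate invariant form. Suppose that $\g$ is graded by an Abelian group $Y$ and that the form pairs $\g_\alpha$ with $\g_{-\alpha}$.

For a marked graph $\Gamma$ and a homomorphism $\varphi:\Lambda\to Y$, put the structure tensor at each vertex. On each edge $e$ put the component of the inverse form in $\g_{\varphi(p_e)}\otimes\g_{-\varphi(p_e)}$. Let $n(\Gamma,\varphi)$ be the full contraction. For fixed $\varphi$ it satisfies AS and IHX, because the Jacobi identity holds for homogeneous elements. For fixed $\Gamma$ only finitely many $\varphi$ contribute. We therefore have a $G$-equivariant map
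\begin{equation}\label{N}
N:\J\longrightarrow\C[\Hom(\Lambda,Y)],\qquad N(\Gamma)=\sum_\varphi n(\Gamma,\varphi)\,[\varphi].
\end{equation}

\begin{definition}
An \emph{Abelian background} is an action of $H$ on $\g$ by diagonalizable automorphisms preserving the form. It grades $\g$ by $Y=\Hom(H,\C^\times)$. The \emph{colour factor} of $\Gamma\otimes u$, for $u\in\Lambda\otimes H$, is
\begin{equation}\label{colour}
\langle N(\Gamma),u\rangle=\sum_\varphi n(\Gamma,\varphi)\,\langle\varphi,u\rangle ,
\end{equation}
where $\langle\varphi,\lambda\otimes h\rangle=\varphi(\lambda)(h)$. A background for a simple Lie algebra is \emph{toral} if $H$ acts through a maximal torus.
\end{definition}

Expression \eqref{colour} is the usual contraction with the holonomies inserted on the edges. Similarly, for $\g$ simple and graded by its root lattice, the usual weight of $\Gamma\otimes f\in\mathcal B_k$ is an invariant polynomial on $\g$. Its restriction to the Cartan subalgebra is $\sum_\varphi n(\Gamma,\varphi)\varphi(f)$.

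\begin{remark}
The Chevalley involution of a simple Lie algebra preserves the form and exchanges $\g_\alpha$ and $\g_{-\alpha}$. Hence $n(\Gamma^-,\varphi)=n(\Gamma,\varphi)$ for the root grading. Toral backgrounds thus see only the even sector.
\end{remark}

\section{Graphs and perfect forms}

\subsection{Voronoi's decomposition}

Let $\Omega$ be the open convex cone of positive definite tensors in the ten-dimensional space $\Sym^2\Lambda_\R$. To a positive definite quadratic form $q$ on $\Lambda$, attach the cone spanned by the squares $v^2$ of its minimal vectors. The form is \emph{perfect} if this cone has dimension ten. Let $\cP$ be the set of perfect forms with minimum $2$.

We use the following classical facts \cite{Vor,Ma}.

\begin{itemize}
\item[(V1)] The cones of the positive definite forms meet face to face, cover $\Omega$, and are locally finite in $\Omega$. We call the ten-dimensional ones \emph{chambers} and the nine-dimensional ones \emph{walls}.
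\item[(V2)] Every $q\in\cP$ makes $\Lambda$ a root lattice of type $A_4$ or $D_4$, whose minimal vectors are the roots. Thus
\[
\cP=G/W_A\sqcup G/W_D,\qquad W_A=S_5\times\{\pm1\},\quad W_D=W(F_4).
\]
\item[(V3)] An $A_4$ chamber is simplicial and has ten walls. A $D_4$ chamber has $64$ walls. Of these, $48$ are shared with $A_4$ chambers. The other $16$ are equivalent under $W_D$, and each is spanned by the squares of the roots outside a subsystem of type $A_2$.
\end{itemize}

The \emph{Voronoi graph} has vertex set $\cP$ and one edge for each wall. Since $\Omega$ is convex, this graph is connected. Its cycles are generated by the loops around the eight-dimensional cones that meet $\Omega$. Indeed, a loop in $\Omega$ bounds a disc, and a generic disc avoids all cones of codimension greater than two.

\subsection{Walls}

For a $3$-connected marked graph $\Gamma$, let $\sigma_\Gamma$ be the cone spanned by the nine tensors $p_e^2$.

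\begin{proposition}\label{walls}
Each $\sigma_\Gamma$ is a simplicial wall. Each wall arises from exactly two marked graphs, $\Gamma$ and $\Gamma^-$.
\end{proposition}

\begin{proof}
Embed the prism in the sphere and number its five faces. Send an edge to $\varepsilon_i-\varepsilon_j$, where $i$ and $j$ are the faces on its left and right. This identifies $H^1$ with the lattice $A_4$, and the momenta with nine of the ten pairs of roots. The marked prisms therefore give exactly the walls of the $A_4$ chambers.

Next realize $D_4$ as the Hurwitz quaternions, with the units as roots, and put $\omega=(-1+i+j+k)/2$. Give the edge $(a,b)$ of $K_{3,3}$ the momentum
\[
p_{ab}=\omega^a\,i\,\omega^b,\qquad a,b\in\Z/3 .
\]
Conservation follows from $1+\omega+\omega^2=0$. Conjugation by $\omega$ permutes $i,j,k$ cyclically, so these momenta are the nine units $\omega^ci$, $\omega^cj$, $\omega^ck$. They generate the lattice and so define a marking. Up to sign they are the roots outside the subsystem $\{\pm1,\pm\omega,\pm\omega^2\}$. By (V3), the marked copies of $K_{3,3}$ give all the remaining walls. Every wall is now spanned by nine tensors, so it is simplicial.

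Suppose $\sigma_\Gamma=\sigma_{\Gamma'}$. Since momenta are primitive, the edges correspond bijectively with $p_e=\pm p_{e'}$. This bijection preserves the minimal dependent sets of momenta, which are the minimal cuts, and hence it preserves cycles. Both graphs are simple and $3$-vertex-connected. By Whitney's theorem \cite{Wh}, the bijection comes from a graph isomorphism.

The two markings then differ by a sign on each directed edge. At a vertex the three momenta are pairwise independent and have sum zero, so the three signs agree. By connectedness the markings differ by $\pm1$.

Finally, $\Gamma$ and $\Gamma^-$ are not isomorphic. An isomorphism would reverse every edge while mapping it to itself, which is impossible for two edges with exactly one common vertex.
\end{proof}

Fix an orientation of $\Lambda_\R$. It orients $\Sym^2\Lambda_\R$, since $\gamma\in G$ has determinant $(\det\gamma)^5=\det\gamma$ on that space. An orientation of a marked graph now amounts to an ordering of its edges up to even permutations. For $\Gamma$ $3$-connected, this orients $\sigma_\Gamma$ and therefore co-orients it.

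Reversing the orientation of $\Lambda_\R$ reverses both the edge ordering and the orientation of $\Sym^2\Lambda_\R$. The co-orientation is thus independent of our choice, and the construction is $G$-equivariant. As $-1$ preserves the orientation of $\Lambda_\R$, the graphs $\Gamma$ and $\Gamma^-$ give the same co-orientation.

Let $\mathcal E$ be the rational span of the directed edges of the Voronoi graph, with reversal acting by $-1$. We have constructed an equivariant map
\begin{equation}\label{E}
\mathcal E\longrightarrow\J^+,\qquad \sigma_\Gamma\longmapsto\Gamma .
\end{equation}

\section{The four-loop relations}

\subsection{Reduction to $3$-connected graphs}

\begin{proposition}\label{span}
The $3$-connected marked graphs span $\J$. In particular, the map \eqref{E} is surjective.
\end{proposition}

\begin{proof}
An IHX relation at an edge leaves the momenta of the other eight edges unchanged.

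Suppose that $\Gamma$ has a bridge. Choose one which meets a non-bridge. The other momenta at its two ends are $\pm a$ and $\pm c$, with $a\ne0$. IHX at the bridge expresses $\Gamma$ through two graphs whose new edges have momenta $\pm(a+c)$ and $\pm(a-c)$. Both are nonzero, because $a$ is nonzero on some cycle on its own side of the bridge, and $c$ vanishes on that cycle. The number of bridges has decreased, so we may assume that there are none.

At each vertex the three momenta are then primitive with sum zero, hence pairwise independent. Suppose $p_e=\pm p_f$ with $e\ne f$. Removing $e$ and $f$ leaves two components $X_1$ and $X_2$. Let $a$ be the momentum of another edge at the end of $e$ in $X_1$, and let $c$ be the momentum of another edge at its end in $X_2$.

Since $a$ is independent of $p_e$, it is nonzero on some element of $H_1(\Gamma)$ on which $p_e$ vanishes. Such an element is a sum of cycles in $X_1$ and $X_2$. Hence $a$ is nonzero on a cycle $z_1$ in $X_1$. Likewise $c$ is nonzero on a cycle $z_2$ in $X_2$. The classes $a\pm c$ are nonzero on both $z_1$ and $z_2$, whereas the momentum of any edge of $\Gamma$ vanishes on at least one of them.

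In each of the two graphs produced by IHX at $e$, the new momentum has this form. It is therefore nonzero and differs, even up to sign, from all the old ones. The momentum $\pm p_e$ is still carried by $f$. So the number of distinct momenta increases, and the process ends with $3$-connected graphs.
\end{proof}

\subsection{Cycles in the Voronoi graph}

\begin{proposition}\label{cycles}
The map \eqref{E} vanishes on the cycles of the Voronoi graph.
\end{proposition}

\begin{proof}
Let $\tau$ be an eight-dimensional cone meeting $\Omega$. It is a face of a wall, so it is spanned by eight independent squares. Fix an ordering of them.

Consider the marked graphs $\Theta$ with one four-valent and four trivalent vertices whose eight momenta have these squares. There are finitely many. Each is oriented by our ordering. None has a nontrivial automorphism preserving the marking, since such an automorphism fixes every directed edge.

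Add the IHX relations of all these $\Theta$. The sum contains one term for each isomorphism class of pairs $(\Gamma,e)$, where $e$ is not a loop and $\Gamma/e$ is one of the $\Theta$. There are three cases.

\emph{The momentum $p_e$ is zero.} At each end of $e$ the two other half-edges have opposite momenta, so they form a loop. Then $\Gamma$ has Betti number two. This case does not occur.

\emph{One has $p_e=\pm p_f$ for another edge $f$.} This edge is unique, and it is not a loop since $\{e,f\}$ is a cut. The pair $(\Gamma,f)$ also occurs, and its edge ordering differs from that of $(\Gamma,e)$ by the transposition of $e$ and $f$. The two terms cancel. If the two pairs are isomorphic, the term equals its own negative and vanishes.

\emph{The graph $\Gamma$ is $3$-connected.} Then $\sigma_\Gamma$ is a wall containing $\tau$. By Proposition~\ref{walls}, every such wall occurs exactly twice, through $\Gamma$ and $\Gamma^-$. Each is oriented by its additional ray followed by the orientation of $\tau$. In the plane transverse to $\tau$ these walls are rays from the origin, all co-oriented in the same sense of rotation.

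In $\J^+$ the sum of the relations is therefore twice the image of the loop around $\tau$. These loops generate all cycles.
\end{proof}

\subsection{The structure theorem}

Let $I\subset\Q[\cP]$ be the subspace on which the sum of the coefficients is zero. The boundary map identifies $I$ with $\mathcal E$ modulo cycles. Propositions~\ref{span} and~\ref{cycles} thus give an equivariant surjection
\[
\psi:I\longrightarrow\J^+ .
\]
Explicitly, $\psi([q']-[q])$ is the sum of the graphs attached to the walls crossed by any path from $q$ to $q'$.

For $q\in\cP$, let $\g_q$ be the split simple Lie algebra whose roots are the minimal vectors of $q$. It is $\mathfrak{sl}_5$ or $\mathfrak{so}_8$, and it is graded by $\Lambda$. Put
\[
n_q(\Gamma)=n(\Gamma,\mathrm{id}_\Lambda).
\]
By the Chevalley involution, $n_q$ is a linear function on $\J^+$.

\begin{theorem}\label{main}
The map $\psi$ is an isomorphism. There are nonzero constants $\kappa_q$ such that
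\[
\psi^{-1}(\Gamma)=\sum_{q\in\cP}\kappa_q^{-1}\,n_q(\Gamma)\,[q].
\]
In particular there is an exact sequence of $G$-modules
\begin{equation}\label{seq}
0\longrightarrow\J^+\longrightarrow\Q[G/W_A]\oplus\Q[G/W_D]\longrightarrow\Q\longrightarrow0 .
\end{equation}
\end{theorem}

\begin{proof}
Fix $q$, and let $\Gamma$ be $3$-connected. If some momentum is not a root of $q$, then $n_q(\Gamma)=0$. If all momenta are roots, each edge carries a one-dimensional root space. The structure tensor is nonzero on three root spaces whose roots have sum zero, so $n_q(\Gamma)$ is a product of nonzero numbers. By (V1), we conclude that
\begin{equation}\label{support}
n_q(\Gamma)\ne0\quad\Longleftrightarrow\quad\sigma_\Gamma\text{ is a wall of the chamber of }q .
\end{equation}

The functional $n_q\circ\psi$ on $I$ is given by a function $h$ on $\cP$, determined up to a constant. By \eqref{support}, the values of $h$ at two adjacent chambers differ exactly when one of the chambers is $q$.

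The Voronoi graph stays connected when $q$ is removed. To see this, take two walls of $q$ with a common eight-dimensional face. That face meets $\Omega$, because any eight momenta of a $3$-connected graph span $\Lambda_\R$. Going around the face joins the two corresponding neighbours of $q$ without passing through $q$. Any two facets of a convex polyhedral cone are joined by a chain of such pairs. So all neighbours of $q$ are connected to each other in the complement of $q$, which proves the claim.

It follows that $h$ is constant away from $q$ and takes a different value at $q$. Hence
\[
n_q\Bigl(\psi\Bigl(\sum_{q'}c_{q'}[q']\Bigr)\Bigr)=\kappa_q\,c_q,\qquad \kappa_q\ne0 .
\]
This holds for every $q$. So $\psi$ is injective, and its inverse is as stated.
\end{proof}

\subsection{Coefficients}

Tensor \eqref{seq} with a $\Q[G]$-module $U$ and take the homology of $G$. The groups $W_A$ and $W_D$ are finite, so their rational homology vanishes in positive degree. Shapiro's lemma gives the following.

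\begin{corollary}\label{coeff}
For every $\Q[G]$-module $U$ there is a natural exact sequence
\begin{equation}\label{four}
0\to H_1(G;U)\to\J^+(U)\xrightarrow{\ \Phi\ }U_{W_A}\oplus U_{W_D}\to U_G\to0 .
\end{equation}
\end{corollary}

The map $\Phi$ can be recovered from ordinary colour factors.

\begin{proposition}\label{five}
Let $U=\Q[\Lambda\otimes H]$ and $D\in\J^+(U)$. Suppose that the colour factor of $D$ vanishes in all toral backgrounds for
\begin{equation}\label{list}
\mathfrak{sl}_2,\quad\mathfrak{sl}_3,\quad\mathfrak{sl}_4,\quad\mathfrak{sl}_5,\quad\mathfrak{so}_8 .
\end{equation}
Then $\Phi(D)=0$. The same holds for $U=\Sym^k\Lambda_\Q$ if the invariant polynomials attached to $D$ by these algebras vanish.
\end{proposition}

\begin{proof}
Write $D=\sum_i\Gamma_i\otimes u_i$, and fix $q\in\cP$ with stabilizer $W$. For a sublattice $\Lambda'\subset\Lambda$ generated by roots of $q$, put
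\[
S(\Lambda')=\sum_i\ \sum_{\varphi:\Lambda\to\Lambda'}n(\Gamma_i,\varphi)\,\varphi(u_i)\in U,
\]
with the weights taken in $\g_q$.

Evaluate $S(\Lambda')$ at a character of $\Lambda\otimes H$, or at a point of the Cartan subalgebra in the polynomial case. The result is the weight of $D$ for the reductive subalgebra spanned by the Cartan subalgebra and the root spaces in $\Lambda'$. Since the graphs are connected, this is the sum of the weights for the simple ideals. These ideals are simply laced of rank at most four, so they appear in \eqref{list}. The evaluations separate the elements of $U$, and therefore $S(\Lambda')=0$.

The image of any $\varphi$ that contributes is generated by roots, and there are finitely many such sublattices. By induction on inclusion, the terms with a prescribed image have sum zero. A surjection $\Lambda\to\Lambda$ is an element of $G$, so in particular
\begin{equation}\label{top}
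\sum_i\sum_{\gamma\in G}n_q(\gamma\Gamma_i)\,\gamma u_i=0 .
\end{equation}
By Theorem~\ref{main}, the left side is $\kappa_q$ times the image of the $W$-component of $\Phi(D)$ under the norm map $U_W\to U^W$. The norm map is an isomorphism, so that component is zero. Now apply this to one form of each type.
\end{proof}

\section{Knots in $S^3$}

For $k\ge1$, the space $\mathcal B_k$ is dual to the four-loop summand of the primitive rational Vassiliev invariants of degree $k+3$ \cite{Ko,BN}. For odd $k$ it is zero, by Kuperberg's theorem \cite{Ku}. The next theorem gives the remaining cases and does not use that result.

\begin{theorem}\label{knots}
For every even $k>0$,
\[
\mathcal B_k\cong(\Sym^k\Lambda_\Q)^{W_A}\oplus(\Sym^k\Lambda_\Q)^{W_D},
\]
and the five Lie algebras \eqref{list} detect every nonzero element of $\mathcal B_k$. Moreover,
\begin{align}
\sum_{k\ \mathrm{even}}\dim\mathcal B_k\,x^k={}&\frac{1+x^8}{(1-x^2)(1-x^4)(1-x^6)(1-x^{10})}\nonumber\\
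&+\frac{1}{(1-x^2)(1-x^6)(1-x^8)(1-x^{12})}-1 .\label{series}
\end{align}
\end{theorem}

\begin{proof}
Take $U=\Sym^k\Lambda_\Q$ in \eqref{four}. The first cohomology of $SL_4(\Z)$ with coefficients in a finite-dimensional rational representation vanishes \cite[\S16]{BMS}. Duality and transfer give $H_1(G;U)=0$. The group $SL_4(\Z)$ is Zariski dense in $SL_4$, so $U_G=0$ for $k>0$, while $U_G=\Q$ for $k=0$. This proves the isomorphism. The detection statement follows from Proposition~\ref{five}.

The invariants of $S_5$ form a polynomial ring with generators of degrees $2,3,4,5$. Those of $W_A$ are the elements of even degree in this ring. The even part of $1/((1-x^3)(1-x^5))$ is $(1+x^8)/((1-x^6)(1-x^{10}))$, which gives the first term of \eqref{series}. The degrees of $W(F_4)$ are $2,6,8,12$, which gives the second. The last term accounts for $U_G$ at $k=0$.
\end{proof}

\begin{remark}
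Configuration space integrals in even dimensions use graphs oriented by an ordering of their edges. By Section~2.1, this replaces $U$ by $U\otimes\det$. In the proof above, invariants become anti-invariants and $U_G$ vanishes for all $k$. The anti-invariants of a reflection group form a free module of rank one over the invariants, generated in degree equal to the number of reflections. For even $k$, the generating function is therefore $x^{10}$ times the first fraction in \eqref{series} plus $x^{24}$ times the second.
\end{remark}

\section{Torsion-free homology}

The module $U=\Q[\Lambda\otimes H]$ is a permutation module. Let $G_u$ denote the stabilizer of $u\in\Lambda\otimes H$. By Shapiro's lemma, the first term of \eqref{four} is
\begin{equation}\label{K}
K(H)=\bigoplus_{u\in G\backslash(\Lambda\otimes H)}H_1(G_u;\Q).
\end{equation}

\begin{theorem}\label{free}
Let $H$ be torsion-free. Then $K(H)=0$, and
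\[
\J^+(H)\cong\ker\bigl(\Q[\Lambda\otimes H]_{W_A}\oplus\Q[\Lambda\otimes H]_{W_D}\to\Q[\Lambda\otimes H]_G\bigr).
\]
Every nonzero element of $\J^+(H)$ is detected by a toral background for one of the algebras \eqref{list}.
\end{theorem}

\begin{proof}
Write $H=\Z^b$, so that $u$ is a list of $b$ vectors in $\Lambda$. Let $s$ be the rank of their span. An element of $G$ fixes them exactly when it fixes their saturated span pointwise. Hence
\[
G_u\cong\Z^{s(4-s)}\rtimes GL_{4-s}(\Z).
\]
The group $GL_{4-s}(\Z)$ has finite Abelianization, and its element $-1$ inverts the normal subgroup. So $H_1(G_u;\Q)=0$. Now apply Corollary~\ref{coeff} and Proposition~\ref{five}.
\end{proof}

The theorem covers all links in $S^3$, and the manifolds $S^1\times S^2$ and $S^1\times\Sigma_g$ considered in \cite{GT}.

For $H=\Z$, substituting $\lambda\mapsto\exp\lambda$ turns beads into legs. This is the hair map of \cite{GR}, which is not injective in general \cite{PM}.

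\begin{corollary}
The hair map $\J^+(\Z)\to\prod_k\mathcal B_k$ is injective.
\end{corollary}

\begin{proof}
The exponential map $\Q[\Lambda]\to\prod_k\Sym^k\Lambda_\Q$ is injective. It remains so after taking coinvariants by a finite group. Since $\Phi$ is natural and is injective on $\J^+(\Z)$, the claim follows.
\end{proof}

\section{Homology with torsion}

The elements of $K(H)$ have a simple description. Fix $q_0\in\cP$. For $u\in\Lambda\otimes H$ and $\gamma\in G_u$, put
\begin{equation}\label{D}
D(\gamma,u)=\psi([\gamma q_0]-[q_0])\otimes u .
\end{equation}
This is a finite sum of prisms and graphs $K_{3,3}$, read off from a path in the Voronoi graph. By the definition of the connecting homomorphism, it is, up to sign, the image in $\J^+(H)$ of the class of $\gamma$ in $H_1(G_u;\Q)$. So these elements span $K(H)$. Moreover, $D(\gamma,u)$ is nonzero exactly when $\gamma$ has infinite order in the Abelianization of $G_u$.

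\begin{theorem}\label{torsion}
Let $H$ be a finitely generated Abelian group of rank $b$. For $D\in\J^+(H)$ the following are equivalent:
\begin{itemize}
\item[(i)] $D\in K(H)$;
\item[(ii)] the colour factor of $D$ vanishes in every Abelian background, for every finite-dimensional Lie algebra or superalgebra with an even nondegenerate invariant form;
\item[(iii)] the colour factor of $D$ vanishes in all toral backgrounds for the five algebras \eqref{list}.
\end{itemize}
Furthermore:
\begin{itemize}
\item[(a)] if $b\le1$, then $K(H)=0$;
\item[(b)] if $b\ge2$ and $H$ has an element of finite order $r$, then $\dim K(H)$ is at least the genus of the modular curve $X_1(r)$;
\item[(c)] if $b\ge3$ and $H$ has an element of finite order $r>2$, then $K(H)$ is infinite-dimensional.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (ii) implies (iii), and Proposition~\ref{five} shows that (iii) implies (i).

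To prove that (i) implies (ii), fix a background and put $X=\Hom(\Lambda,Y)$. Restrict the map $N$ of \eqref{N} to the eigenspace $\J^+$, and define
\[
\beta(\gamma)=N\bigl(\psi([\gamma q_0]-[q_0])\bigr)\in\C[X],\qquad\gamma\in G.
\]
Equivariance gives $\beta(\gamma\gamma')=\beta(\gamma)+\gamma\beta(\gamma')$. The group $G$ has Kazhdan's property (T), so every cocycle with values in a unitary representation is a coboundary \cite{BHV}. Thus $\beta(\gamma)=\gamma\xi-\xi$ for some $\xi\in\ell^2(X)$.

We can choose $\xi$ with finite support. Take a finite generating set of $G$ and form the Schreier graph of its action on $X$. Since $\beta$ has finitely supported values, $\xi$ takes different values at the ends of only finitely many edges. These edges lie in finitely many orbits. On all other orbits $\xi$ is invariant, and we replace it there by zero.

Deleting the exceptional edges cuts the remaining orbits into finitely many connected pieces, on each of which $\xi$ is constant. Being square summable, $\xi$ vanishes on the infinite pieces. So its support is finite.

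For $\gamma\in G_u$, the colour factor of $D(\gamma,u)$ is now
\[
\langle\beta(\gamma),u\rangle=\langle\xi,\gamma^{-1}u\rangle-\langle\xi,u\rangle=0 .
\]
This proves (ii).

For the last three statements, write $H$ as the sum of $\Z^b$ and a finite group. The stabilizer $G_u$ has finite index in the stabilizer of the free part of $u$.

(a) If $b\le1$, then $G_u$ is commensurable with $SL_4(\Z)$ or with $\Z^3\rtimes SL_3(\Z)$. Both have property (T) \cite{BHV}. So $G_u$ has finite Abelianization.

For (b) and (c), let $\varepsilon_1,\dots,\varepsilon_4$ be the basis of $\Lambda$, let $h_1,\dots,h_b$ be the basis of $\Z^b$, and let $t\in H$ have order $r$.

(b) Take $u=\varepsilon_1\otimes h_1+\varepsilon_2\otimes h_2+\varepsilon_4\otimes t$. Consider the action of $G_u$ on $\Lambda/\langle\varepsilon_1,\varepsilon_2\rangle$. Its image is the full subgroup of $GL_2(\Z)$ fixing $\varepsilon_4$ modulo $r$, as block diagonal matrices show. This subgroup is the extension of $\Gamma_1(r)$ by a reflection, which acts on $X_1(r)$ as an antiholomorphic involution.

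Hence $H_1(G_u;\Q)$ surjects onto the coinvariants of this involution on $H_1(X_1(r);\Q)$. The involution reverses the intersection form, so its two eigenspaces are Lagrangian. The coinvariants therefore have dimension equal to the genus.

(c) For $m\ge1$ take
\[
u=\varepsilon_1\otimes mh_1+\varepsilon_2\otimes h_2+\varepsilon_3\otimes h_3+\varepsilon_4\otimes t .
\]
An element of $G_u$ fixes $\varepsilon_1,\varepsilon_2,\varepsilon_3$ and sends $\varepsilon_4$ to $\pm\varepsilon_4+v$, with $v$ in their span. It must also fix $\varepsilon_4$ modulo $r$. As $r>2$, the sign is positive and $v$ is divisible by $r$. So $G_u\cong\Z^3$. Different values of $m$ give different orbits, and each contributes $\Q^3$ to \eqref{K}.
\end{proof}

\begin{remark}
For example, let $H=\Z^3\oplus\Z/3$. Take $u$ as in (c), and let $\gamma$ be the transvection $\varepsilon_4\mapsto\varepsilon_4+3\varepsilon_1$. Then $D(\gamma,u)$ is a nonzero four-loop diagram invisible to every gauge algebra in (ii). For $H=\Z^2\oplus\Z/11$, the elliptic curve $X_1(11)$ supplies such a diagram. By (a), none exists for a rational homology sphere, or for a knot in one.
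\end{remark}

\section{Comparison with known values}

Expanding \eqref{series} gives the following dimensions.
\[
\begin{array}{c|ccccccccc}
k&0&2&4&6&8&10&12&14&16\\ \hline
\dim\mathcal B_k&1&2&3&5&8&10&15&19&24
\end{array}
\]
The entries for $k=2,4,6,8$ belong to Vassiliev degrees $5,7,9,11$. They agree with the computer calculations of Bar-Natan and Kneissler \cite{BN,Kn}, which use no reduction theory. The entry for $k=0$ agrees with the known dimension of the space of connected vacuum diagrams with six vertices.

The formula also continues the known three-loop pattern. In rank three the only perfect form is $A_3$. The even invariants of its Weyl group have generating function
\[
\frac{1}{(1-x^2)(1-x^4)(1-x^6)},
\]
which is the three-loop series of \cite{Na,MO}. At four loops the second perfect form $D_4$ adds the second fraction in \eqref{series}.

\section{Conclusions}

In the even sector, the four-loop consequences of the Jacobi identity are exactly the cycles of the Voronoi graph of $GL_4(\Z)$ (Theorem~\ref{main}). This gives the number of primitive four-loop knot invariants in all degrees (Theorem~\ref{knots}) and the space of even four-loop diagrams for every Abelian background (Theorems~\ref{free} and~\ref{torsion}). The groups $SU(2),\dots,SU(5)$ and $SO(8)$ see everything that any finite-dimensional gauge algebra sees in this sector. What they miss is the homology of the stabilizers in \eqref{K}, and it can be nonzero only when the first homology has torsion and rank at least two.

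The proof depends on the cone of a four-loop graph being a hypersurface. At $g$ loops its codimension is $(g-2)(g-3)/2$, so the argument does not extend as it stands to five loops. The odd sector for general $H$ also remains open. Finally, Theorem~\ref{torsion} is a statement about diagrams. It would be interesting to know which of the functionals on $K(H)$ come from topological invariants, since such invariants could not be explained by the colour factors of any finite-dimensional gauge algebra in an Abelian background.

\end{document}
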